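\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\df}[1]{\boldsymbol{#1}}
\newcommand{\sV}{\mathsf V}
\newcommand{\sE}{\mathsf E}
\newcommand{\sS}{\mathsf S}
\newcommand{\sL}{\mathsf L}
\newcommand{\sW}{\mathsf W}
\newcommand{\sN}{\mathsf N}
\newcommand{\sK}{\mathsf K}
\newcommand{\sR}{\mathsf R}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{A Complete Set of Galilean Invariants\\ on Bargmann Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all polynomial Galilean invariant Lagrangians for tensor and spinor matter on torsionful Bargmann spacetimes, in any spatial dimension $d\geq2$ and to any order in derivatives. The standard invariant tensors produce every term that contains a massive field. They miss terms built from massless fields, and one further tensor supplies all of these. The proof identifies Galilean invariants with branching multiplicities of $Spin(2d+2)$, which also counts the terms.
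\end{abstract}

\section{Introduction}

The predictions of an effective field theory rest on the claim that no allowed term has been left out. For relativistic theories this is a theorem. In normal coordinates a Lagrangian becomes a Lorentz invariant polynomial in curvatures, matter fields and their covariant derivatives, and Weyl's first fundamental theorem writes every such polynomial as a sum of index contractions \cite{Weyl,ABP}.

Galilean invariance plays a similar role in condensed matter. It constrains superconductors \cite{GWW}, the unitary Fermi gas \cite{SW} and quantum Hall states \cite{HS}, and is usually imposed by coupling to Newton-Cartan geometry \cite{Jensen} or by null reduction \cite{DBKP}. Geracie, Prabhu and Roberts \cite{GPR1,GPR2} turned this into an index calculus, which is the central result of Geracie's thesis \cite{Geracie}. The coframe and the derivative operator are placed in a $(d+2)$-dimensional representation of the Galilean group, and any complete contraction with a short list of invariant tensors is then an invariant Lagrangian. The connections involved are by now well understood \cite{BM,Schwartz}.

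To our knowledge the converse has remained open: is every invariant Lagrangian such a contraction? The Galilean group is not reductive, so the usual reasons to expect this are absent. Non-reductive groups can have exceptional invariants, as in conformal geometry \cite{BEG}, and their invariants need not be finitely generated \cite{Grosshans}.

Several parts of the question have been treated. The homogeneous Galilean group is abstractly the group of Euclidean motions, whose invariants for vector and covector indices go back to Weitzenb\"ock \cite{Weitz}. Nichols has very recently found generators and the Hilbert series for any number of copies of the adjoint representation in $d=3$ \cite{Nichols}. De Montigny, Niederle and Nikitin constructed invariants for the low spin representations in $d=3$ \cite{MNN}. Non-relativistic operator bases have been counted using spatial rotations as the linear symmetry \cite{LWY}, and the rational invariants of generic Carrollian spacetimes are known \cite{KSS}. None of these gives a complete list when spacetime indices are mixed with extended ones. That mixing already occurs in the extended torsion $T^I{}_{AB}$.

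This paper settles the question. The method of \cite{Geracie} is complete for terms that contain a massive field and incomplete otherwise. It becomes complete once a single tensor is added. Section \ref{sec:tensors} proves this for invariant tensors, by way of a hidden action of $Spin(2d+2)$. Section \ref{sec:theories} passes to Lagrangians, and shows that at each order they are finitely generated and counted by a character integral. Section \ref{sec:apps} works through an example in $2+1$ dimensions. Two technical arguments are placed in the appendices.

We follow the index conventions of \cite{Geracie}. Spatial indices are $a,b,\dots$, vector and covector indices are $A=(0,a)$, and extended indices are $I=(0,a,M)$. Throughout, $d\geq 2$. All representations are complexified, and real Lagrangians are recovered by taking real parts.

\subsection{Bargmann Geometry}

Let $H=Spin(d)\ltimes\mathbb C^d$ be the complexified double cover of $Gal(d)$. We write $\sS$ and $\Sigma$ for the vector and Dirac representations of $Spin(d)$, on which boosts act trivially. A boost $k^a$ acts on the vector, covector, extended and L\'evy-Leblond \cite{LL} representations by
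\begin{align}
\sV&:\quad v^a\to v^a-k^av^0, &
\sE&:\quad w^a\to w^a-k^aw^0,\quad w^M\to w^M+k_aw^a-\tfrac12k^2w^0,\nonumber\\
\sV^*&:\quad u_0\to u_0+k^au_a, &
\sL&:\quad \chi\to\chi-\tfrac12k_a\gamma^a\psi .
\end{align}
Components not shown are unchanged, and $(\psi,\chi)\in\sL=\Sigma\oplus\Sigma$. The space $\sE$ carries the metric $g(w,w)=2w^0w^M+w_aw^a$, and $\sL$ is the Dirac representation of $Spin(\sE)$, with
\begin{align}
w_I\Gamma^I(\psi,\chi)=(w_a\gamma^a\psi-2w^0\chi,\;-w^M\psi-w_a\gamma^a\chi).
\end{align}

We call a tensor {\it standard} if it is a linear combination of contractions of products of the following invariant tensors.
\begin{enumerate}[(i)]
\item On $\sV$: $\delta^A{}_B$, $\epsilon^{A_0\cdots A_d}$, $\epsilon_{A_0\cdots A_d}$ and $n_A=(1,0)$.
\item On $\sE$ and $\sL$: the metric, epsilon tensor, gamma matrices and charge conjugation matrix of $Spin(\sE)$.
\item On $\sS$ and $\Sigma$: the same tensors for $Spin(\sS)$.
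\item The projections $\Pi^A{}_Iw^I=(w^0,w^a)$, $\pi^A{}_au_A=u_a$ and $X(\psi,\chi)=\psi$.
\end{enumerate}
This includes the invariant tensors listed in \cite{Geracie}. In particular $h^{AB}=\Pi^A{}_I\Pi^B{}_Jg^{IJ}$ and $n_I=n_A\Pi^A{}_I$ are standard. The symbol $n$ without an index will mean the null vector $n^I=(0,0,1)$.

A Bargmann geometry is given by an extended coframe $\df e^I=(\df e^0,\df e^a,\df a)$, with $\df e^A$ invertible, and a connection $\df\omega_{AB}$ valued in $\mathfrak{gal}(d)\cong\Lambda^2\sV^*$. We also include an electromagnetic potential $\df A$. The field strengths are $\df T^I=D\df e^I$, $\df R_{AB}$ and $\df F$, and we impose no constraints on them. On a field of mass $m$ the covariant derivative is $D_I=(D_A,\,im)$, so that $n^ID_I=im$.

\subsection{The Need for a New Tensor}\label{sec:need}

Given $v\in\sV$, choose any $\tilde v\in\sE$ with $\Pi\tilde v=v$, and set
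\begin{align}\label{Q}
Q^I{}_{AB}v^Av^B\equiv Q(v)^I= g(n,\tilde v)\,\tilde v^I-\tfrac12g(\tilde v,\tilde v)\,n^I=\left(v^0v^0,\;v^0v^a,\;-\tfrac12v_av^a\right).
\end{align}
The choice of $\tilde v$ drops out, so this defines an invariant tensor, symmetric in $A$ and $B$. At $v^0=1$, $Q(v)$ is the null lift $\mathring v^I$ that \cite{Geracie} attaches to an observer. Its spinor counterpart is
\begin{align}\label{Y}
Y(v)(\psi,\chi)=v^0\chi-\tfrac12v_a\gamma^a\psi ,
\end{align}
an invariant map $\sV\otimes\sL\to\Sigma$.

These tensors are needed even without matter. In $2+1$ dimensions, with $B=F_{12}$ and $E_a=F_{a0}$, contracting the two field strengths with $Q$ gives the invariant
\begin{align}\label{example}
\mathcal I=B\,T^M{}_{12}+\tfrac12\epsilon^{ab}\left(T^a{}_{12}E_b+B\,T^a{}_{b0}\right)-\tfrac12T^0{}_{a0}E_a .
\end{align}
We shall see in section \ref{sec:apps} that no standard contraction reproduces $\mathcal I$, even up to a total derivative. The main task is to prove that nothing beyond $Y$ and $Q$ is ever missing.

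\section{Invariant Tensors}\label{sec:tensors}

We begin with the statement, whose proof occupies this section.

\begin{theorem}\label{thm:fft}
Let $\mathcal C$ be an $H$-invariant tensor with indices in $\sV,\sV^*,\sE,\sS,\Sigma$ and $\sL$.
\begin{enumerate}[(a)]
\item $\mathcal C$ is a linear combination of contractions of standard tensors and copies of $Y$.
\item If the indices of $\mathcal C$ lie only in $\sV,\sV^*$ and $\sE$, then the tensors in (i) together with $g_{IJ}$, $\epsilon_{I_0\cdots I_{d+1}}$, $\Pi^A{}_I$ and $Q^I{}_{AB}$ suffice.
\item Neither $Y$ nor $Q$ is standard.
\item The tensor $\mathcal C\otimes n^{\otimes s}$ is standard for all sufficiently large $s$.
\end{enumerate}
\end{theorem}

We will use Weyl's theorem in the following form \cite{Weyl,GW}. The invariant tensors of a special linear group are generated by $\delta$ and the two epsilon tensors. Those of a special orthogonal group are generated by the metric and the epsilon tensor, and at most one epsilon tensor is needed in each term. A pair of spinor indices can be expanded in gamma matrices, so the invariant tensors of $Spin(\sE)$ and $Spin(\sS)$ are generated by (ii) and (iii).

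\subsection{A Scaling Argument}\label{sec:scaling}

Let $\mathbb T\cong\mathbb C^*$ be the subgroup of $Spin(\sE)$ that acts by
\begin{align}\label{torus}
(w^0,w^a,w^M)\to(\tau^{-2}w^0,\,w^a,\,\tau^2w^M),&&(\psi,\chi)\to(\tau^{-1}\psi,\,\tau\chi).
\end{align}
Apply $\tau$ to the $\sE$ and $\sL$ indices of a tensor and leave all other indices alone. This operation commutes with contraction, and it fixes the tensors (i)--(iii) and $\pi$. It sends $X$ to $\tau X$ and $\Pi$ to the map $w\mapsto(\tau^2w^0,w^a)$. Every standard tensor therefore becomes a polynomial in $\tau$.

On the other hand, $Q^0{}_{00}$ is multiplied by $\tau^{-2}$, and the term $v^0\chi$ in $Y$ by $\tau^{-1}$. This proves (c).

\subsection{A Hidden Orthogonal Group}

The group $H$ is embedded diagonally in $SL(\sV)\times G$, where
\begin{align}
G=Spin(\sE)\times Spin(\sS).
\end{align}
Let $\sV_p$ be the irreducible representation of $SL(\sV)$ with Dynkin labels $p=(p_1,\dots,p_d)$. The label $p_i$ belongs to $\Lambda^i\sV^*$, and $\Lambda^d\sV^*\cong\sV$. Our problem is to find the $H$-equivariant maps from $\sV_p$ to a representation of $G$.

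Form the $(2d+2)$-dimensional space $\sW=\sE\oplus\sS$ with metric $\langle\,,\rangle=g-\delta$, so that $G$ maps to $Spin(\sW)$. A covector $u$ determines both an extended vector $\hat u^I=\Pi^{AI}u_A=(0,u_a,u_0)$ and a spatial vector $\pi u$, and these have the same length. The image $\sK$ of the equivariant map
\begin{align}
j:\sV^*\to\sW,&&j(u)=(\hat u,\pi u)
\end{align}
is therefore isotropic. It has dimension $d+1$ and so is maximal. Let $P\subset Spin(\sW)$ be its stabilizer. Then $\mathcal F=Spin(\sW)/P$ is the connected family of maximal isotropic subspaces that contains $\sK$.

\begin{lemma}\label{lem:orbit}
The $G$-orbit of $\sK$ is open in $\mathcal F$, and its complement has codimension at least two. The stabilizer of $\sK$ in $G$ is $\mathbb T\ltimes H$.
\end{lemma}

The proof is a dimension count, given in appendix \ref{app:orbits}.

Write weights of $Spin(\sW)$ as $(\lambda_1,\dots,\lambda_{d+1})$, using the weights of $\sK$ as a basis. The Dynkin labels are
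\begin{align}
p_i=\lambda_i-\lambda_{i+1}\quad(1\leq i\leq d),&&\kappa=\lambda_d+\lambda_{d+1}.
\end{align}
For all $p_i\geq0$ and every integer $\kappa$, there is an irreducible $P$-module $\sV_{(p,\kappa)}$ with this highest weight. It is $\sV_{(p,0)}$ twisted by $(\det\sK)^{\kappa/2}$. Since $H$ is connected and acts on $\sK\cong\sV^*$ with unit determinant, $\sV_{(p,\kappa)}$ restricts to $\sV_p$ for every $\kappa$. The group $\mathbb T$ multiplies $n\in\sK$ by $\tau^2$ and fixes the spatial covectors, so it acts on $(\det\sK)^{\kappa/2}$ by $\tau^\kappa$.

When $\kappa\geq0$ there is also an irreducible representation $\sW_{(p,\kappa)}$ of $Spin(\sW)$ with this highest weight. It contains $\sV_{(p,\kappa)}$ as its unique irreducible $P$-submodule, which we call its top.

\begin{theorem}\label{thm:dual}
For every finite-dimensional representation $\sN$ of $G$, restriction to the top gives an isomorphism
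\begin{align}\label{duality}
\bigoplus_{\kappa\geq0}\Hom_G\left(\sW_{(p,\kappa)},\sN\right)\;\cong\;\Hom_H\left(\sV_p,\sN\right).
\end{align}
If $\tau^\nu$ is the highest power with which $\mathbb T$ acts on $\sN$, only $\kappa\leq p_d+\nu$ contribute.
\end{theorem}

\begin{proof}
Since $\mathbb T$ normalizes $H$, it acts on $\Hom_H(\sV_{(p,0)},\sN)$. Decomposing into weight spaces gives
\begin{align}\label{weights}
\Hom_H(\sV_p,\sN)=\bigoplus_{\kappa\in\mathbb Z}\Hom_{\mathbb T\ltimes H}\left(\sV_{(p,\kappa)},\sN\right).
\end{align}
Let $\mathcal B$ be the homogeneous bundle over $\mathcal F$ with fiber $\sV_{(p,\kappa)}^*$ at $\sK$. By lemma \ref{lem:orbit}, the $\kappa$-th summand in \eqref{weights} is the space of $G$-invariant regular sections of $\mathcal B\otimes\sN$ over the open orbit. The variety $\mathcal F$ is smooth and the complement of the orbit has codimension at least two. Each such section therefore extends uniquely to $\mathcal F$, and the extension is invariant.

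By the Borel-Weil theorem \cite{Bott}, the space of global sections of $\mathcal B$ is $\sW_{(p,\kappa)}^*$ for $\kappa\geq0$ and zero for $\kappa<0$. Evaluating a section at $\sK$ is restriction to the top. Tensoring with $\sN$ and taking $G$-invariants gives \eqref{duality}.

Finally, the lowest power of $\tau$ on $\sV_{(p,\kappa)}$ is $2\lambda_{d+1}=\kappa-p_d$. A nonzero $\mathbb T$-equivariant map to $\sN$ requires $\kappa-p_d\leq\nu$.
\end{proof}

\subsection{Generators}\label{sec:generators}

The left side of \eqref{duality} involves only reductive groups, so Weyl's theorem applies to it. To translate back we need two small spaces of spinor maps.

\begin{lemma}\label{lem:spinor}
Every $H$-equivariant map $\sL\to\Sigma$ has the form $\alpha X$. Every $H$-equivariant map $\sV\otimes\sL\to\Sigma$ has the form $\alpha\,v^0X+\beta\,Y(v)$. Here $\alpha$ and $\beta$ commute with $Spin(d)$, and so are standard.
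\end{lemma}

\begin{proof}
Write a map of the second kind as $v^0(\alpha\psi+\beta\chi)+v^a(\alpha_a\psi+\beta_a\chi)$. Rotation invariance makes $\alpha$ and $\beta$ commute with $Spin(d)$. The variation under an infinitesimal boost is
\begin{align}
-v^0k^a\left(\tfrac12\beta\gamma_a+\alpha_a\right)\psi-v^0k^a\beta_a\chi-\tfrac12v^ak^b\beta_a\gamma_b\psi ,
\end{align}
which vanishes exactly when $\beta_a=0$ and $\alpha_a=-\frac12\beta\gamma_a$. For a map $\alpha\psi+\beta\chi$ of the first kind, the variation is $-\frac12\beta k^a\gamma_a\psi$, so $\beta=0$.
\end{proof}

We now prove (a). The representations $\sE,\sS,\Sigma$ and $\sL$ are self-dual by standard tensors. We may thus regard $\mathcal C$ as an equivariant map from a tensor product of copies of $\sV$ and $\sV^*$ to a tensor product $\sN$ of the other four. Decompose the source under $SL(\sV)$, realizing each summand $\sV_p$ inside $\bigotimes_{i}(\Lambda^i\sV^*)^{\otimes p_i}$. The inclusions and projections are standard by Weyl's theorem. By theorem \ref{thm:dual}, it is then enough to treat a map $\phi:\sV_p\to\sN$ that is the restriction of a $G$-equivariant map $\Phi:\sW_{(p,\kappa)}\to\sN$.

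The fundamental representations of $Spin(\sW)$ are $\Lambda^i\sW$ for $i<d$, and the half-spin representations $\Delta_-$ and $\Delta_+$, which belong to the labels $p_d$ and $\kappa$. So $\sW_{(p,\kappa)}$ is the summand of highest weight in
\begin{align}\label{cartan}
\bigotimes_{i<d}(\Lambda^i\sW)^{\otimes p_i}\otimes\Delta_-^{\otimes p_d}\otimes\Delta_+^{\otimes\kappa}.
\end{align}
The inclusion of its top is the restriction to $\sV_p$ of the tensor product of the inclusions of the fundamental tops,
\begin{align}\label{tops}
\Lambda^ij:\Lambda^i\sV^*\to\Lambda^i\sW,&&\sV\to\Delta_-,&&\mathbb C\to\Delta_+ .
\end{align}
Extend $\Phi$ by zero on the other $Spin(\sW)$ summands of \eqref{cartan}.

As representations of $G$, we have $\sW=\sE\oplus\sS$, and each of $\Delta_\pm$ is a summand of $\sL\otimes\Sigma$. Hence $\Phi$ is given by $G$-invariant tensors, which are standard. The first map in \eqref{tops} is built from $\Pi$ and $\pi$. The other two are $H$-equivariant maps into $\sL\otimes\Sigma$, so by lemma \ref{lem:spinor} the third is standard and the second is built from standard tensors and $Y$. This proves (a).

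For (d), note that $\Lambda^d\sW$ is irreducible with $p_d=\kappa=1$, and its top is included by $\Lambda^dj$. If $\kappa\geq p_d$, we may replace the last two factors of \eqref{cartan} by $(\Lambda^d\sW)^{\otimes p_d}\otimes\Delta_+^{\otimes(\kappa-p_d)}$. Then $\Delta_-$ does not appear and $\phi$ is standard. Since $\mathbb T$ acts on $n$ by $\tau^2$, the map $\phi\otimes n^{\otimes s}$ lies in the summand $\kappa+2s$ of \eqref{weights}. It is therefore standard once $\kappa+2s\geq p_d$.

\subsection{Spinless Tensors}

To prove (b), take $\sN$ to be a tensor power of $\sE$ and let $\phi,\Phi$ be as above. All powers of $\tau$ on $\sN$ are even, so $\kappa=p_d+2\ell$ for an integer $\ell$. For a unimodular basis $u_1,\dots,u_{d+1}$ of $\sV^*$, put
\begin{align}
z(u)=\bigotimes_{i\leq d}(u_1\wedge\cdots\wedge u_i)^{\otimes p_i},&&\xi_i=j(u_i),&&\Xi=\xi_1\wedge\cdots\wedge\xi_{d+1}.
\end{align}
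The vectors $z(u)$ span $\sV_p$. The form $\Xi$ is the image of $\epsilon_{A_0\cdots A_d}$ under $j$ and does not depend on the basis.

\paragraph{The case $\ell\geq0$.}
We realize $\sW_{(p,\kappa)}$ in a tensor power of $\sW$, with the top included by $z\mapsto j(z)\otimes\Xi^{\otimes\ell}$. Apply Weyl's theorem to $\Phi$. In each term of $\phi$, the covector indices of $z$ and of $\ell$ copies of $\epsilon_{A_0\cdots A_d}$ are each contracted with a $\Pi$ or a $\pi$. The spatial indices of the $\pi$'s are contracted with $\delta$'s and at most one spatial epsilon tensor. They can be removed by
\begin{align}
\delta^{ab}\pi^A{}_a\pi^B{}_b=g^{IJ}\Pi^A{}_I\Pi^B{}_J,&&
\epsilon^{a_1\cdots a_d}\pi^{B_1}{}_{a_1}\cdots\pi^{B_d}{}_{a_d}=n_C\,\epsilon^{CB_1\cdots B_d}.
\end{align}
This proves (b) for $\ell\geq0$.

We need a sharper form when $\ell\geq1$. If the factor $n_C\epsilon^{CB_1\cdots B_d}$ is present, combine it with one of the $\ell$ epsilon tensors using
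\begin{align}
n_C\,\epsilon^{CB_1\cdots B_d}\epsilon_{A_0\cdots A_d}=(d+1)!\;n_{[A_0}\delta^{B_1}{}_{A_1}\cdots\delta^{B_d}{}_{A_d]} .
\end{align}
Every remaining covector index is now contracted with a $\Pi$. The factor $n_A$ becomes $n_I$, and each remaining $\epsilon_{A_0\cdots A_d}$ becomes $\pm n^I\epsilon_{IJ_0\cdots J_d}$. Either way there are exactly $\ell$ factors of $n$, so
\begin{align}\label{positive}
\phi(z)=\Phi_0\left(\hat z\otimes n^{\otimes\ell}\right),
\end{align}
where $\Phi_0$ is $SO(\sE)$-equivariant and $\hat z$ is $z$ with every $u$ replaced by $\hat u$.

\paragraph{The case $\ell=-s<0$.}
Here $p_d=\kappa+2s$. Exchanging the last two Dynkin labels gives $p'=(p_1,\dots,p_{d-1},\kappa)$ and $\kappa'=p_d$, for which $\ell'=s\geq1$. We reduce to this case by a reflection.

Let $v\in\sV$ satisfy $u_i(v)=0$ for $i\leq d$ and $u_{d+1}(v)=1$. Under $\Lambda^d\sV^*\cong\sV$ we have $z(u)=z'(u)\otimes v^{\otimes2s}$, where $z'(u)\in\sV_{p'}$. For a dense set of bases $v^0\neq0$, and we can then choose a lift $\tilde v$ with $g(\tilde v,\tilde v)\neq0$. Let $\rho\in O(\sE)\subset O(\sW)$ be the reflection along $\tilde v$, and put $c=-\frac12g(\tilde v,\tilde v)$. Since $\langle\tilde v,j(u)\rangle=u(v)$, the reflection fixes $\xi_i$ and $\hat u_i$ for $i\leq d$. Moreover
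\begin{align}\label{reflect}
c\,\rho(n)=Q(v),&&c\,\rho(\xi_{d+1})=c\,\xi_{d+1}+\tilde v\equiv\eta .
\end{align}
The vector $\eta$ is null, is orthogonal to $\xi_1,\dots,\xi_d$, and has $\langle\eta,\xi_{d+1}\rangle=1$. These conditions determine it modulo $\xi_1,\dots,\xi_d$.

Now $b'(u)=j(z'(u))\otimes\Xi^{\otimes s}$ is a highest weight vector of $\sW_{(p',\kappa')}$. Its reflection
\begin{align}
b(u)=c^s\rho\,b'(u)=j(z'(u))\otimes(\xi_1\wedge\cdots\wedge\xi_d\wedge\eta)^{\otimes s}
\end{align}
is a highest weight vector with labels $(p,\kappa)$. By the characterization of $\eta$, it depends equivariantly on the unimodular basis. We may therefore normalize the inclusion of the top of $\sW_{(p,\kappa)}$ so that it sends $z(u)$ to $b(u)$.

The map $\Phi'=\rho\Phi\rho$ is $G$-equivariant on $\sW_{(p',\kappa')}$. It does not depend on $\rho$, because any two reflections of $\sE$ differ by an element of $SO(\sE)$. Applying \eqref{positive} to $\Phi'$ and then using \eqref{reflect},
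\begin{align}
\phi(z(u))=c^s\rho\,\Phi'(b'(u))=c^s\rho\,\Phi_0\left(\hat z'(u)\otimes n^{\otimes s}\right)=(\rho\Phi_0\rho)\left(\hat z'(u)\otimes Q(v)^{\otimes s}\right).
\end{align}
The map $\rho\Phi_0\rho$ is again independent of $\rho$ and $SO(\sE)$-equivariant, so it is built from $g$ and $\epsilon_{I_0\cdots I_{d+1}}$. Both sides are linear in $z(u)$, and these vectors span $\sV_p$. This completes the proof of theorem \ref{thm:fft}.

\subsection{Discussion}

The argument borrows two ideas. Extending invariants across a boundary of codimension two is a basic tool of non-reductive invariant theory \cite{Grosshans}. Nichols applies it to the rank three quadrics in four variables \cite{Nichols}, a space on which only $SL(\sV)$ acts. The action of a product of orthogonal groups on isotropic subspaces of a direct sum comes from the doubling method of Piatetski-Shapiro and Rallis \cite{GPSR}, and its orbits were classified by Huang and He \cite{HH}. What we add is that, for the sum $\sE\oplus\sS$, the tautological subspace is the Galilean covector space and the open orbit has a small boundary. This lets one space handle all index types together.

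As a check, take $\sN$ trivial. By the Cartan-Helgason theorem \cite{Helgason}, $\sW_{(p,\kappa)}$ contains a $G$-fixed vector exactly when $\kappa=p_d$ and $p_1,\dots,p_{d-1}$ are even, and that vector is unique up to scale. For $d=3$, the summands of $(\Lambda^2\sV)^{\otimes4}$ with $p_1,p_2$ even are $(0,4,0)$, $(2,0,2)$, $(0,2,0)$ and $(0,0,0)$. Their multiplicities are $1,2,6,3$. Theorem \ref{thm:dual} thus gives $12$ invariants, in agreement with \cite{Nichols}.

\section{Galilean Invariant Theories}\label{sec:theories}

We now add finitely many matter fields $\varphi$ of definite mass and charge, treating complex conjugates as separate fields. A {\it tensor-spinor representation} is the restriction to $H$ of a finite-dimensional representation of $SL(\sV)\times G$. This covers boost-trivial fields of any spin, all spacetime and extended tensors, and the L\'evy-Leblond spinor. Massless fields will be taken in such representations. Massive fields may be in any finite-dimensional representation of $H$.

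By an {\it invariant Lagrangian} we mean a polynomial in the fields, their derivatives and the inverse coframe that is a scalar under orientation preserving diffeomorphisms and is invariant under local $H$, $U(1)_M$ and $U(1)_Q$ transformations.\footnote{For anticommuting fields, polynomials are understood in the graded sense. Only signs change in what follows.} It has order $r$ if no field carries more than $r$ derivatives.

\begin{theorem}\label{thm:lag}
After the invertible local redefinition \eqref{redef} of any massive fields that are not tensor-spinors, the following hold.
\begin{enumerate}[(a)]
\item Every invariant Lagrangian is a linear combination of complete contractions, of zero total mass and charge, of $T^I{}_{AB}$, $R_{ABCD}$, $F_{AB}$, the matter fields and their covariant derivatives with standard tensors and $Y$. If the matter has only $\sV,\sV^*$ and $\sE$ indices, the tensors of theorem \ref{thm:fft}(b) suffice.
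\item Terms that contain at least one massive field require only standard tensors.
\item The invariant Lagrangians of order $r$ form a finitely generated algebra. The number of independent terms of each multidegree is given by \eqref{count}.
\item Suppose a polynomial Lagrangian density is invariant only up to a total derivative. Then its matter dependent part differs from an invariant Lagrangian density by a total derivative.
\end{enumerate}
\end{theorem}

\subsection{Massive Fields}

Let a field of mass $m\neq0$ lie in a representation $\sR$, with boosts acting by $\varphi\to e^{k_aK^a}\varphi$. The $K^a$ commute. They are nilpotent because the boosts form an abelian ideal spanned by commutators with rotations. Define the finite sum
\begin{align}\label{redef}
\varphi'=\sum_{l\geq0}\frac{1}{l!\,(im)^l}K^{a_1}\cdots K^{a_l}D_{(a_1}\cdots D_{a_l)}\varphi .
\end{align}
Under a boost each spatial index of the extended derivative shifts by $D_a\to D_a-imk_a$. This produces a factor $e^{-k_aK^a}$, which cancels the transformation of $\varphi$. So $\varphi'$ is boost trivial, and in particular is a tensor-spinor.

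Filter $\sR$ by the subspaces killed by all products of $l$ boost generators. The connection preserves this filtration and each $K^a$ lowers it. Hence \eqref{redef} is the identity plus a nilpotent differential operator, and has a polynomial local inverse. For the L\'evy-Leblond field it gives the familiar combination $\chi+\frac{i}{2m}\gamma^aD_a\psi$. From now on all fields are tensor-spinors.

\subsection{Covariant Variables}

The covariant derivatives of the field strengths obey Bianchi and Ricci identities. For a non-reductive group, an invariant defined on a constraint surface need not extend off it, so we first need unconstrained variables. Let $\mathsf H_i$ be the kernel of symmetrization $\Sym^i\sV^*\otimes\sV^*\to\Sym^{i+1}\sV^*$. For $1\leq i\leq r$ take
\begin{align}\label{variables}
D_{(A_1}\cdots D_{A_{i-1}}T^I{}_{A_i)B},&&D_{(A_1}\cdots D_{A_{i-1}}R_{|CD|A_i)B},&&D_{(A_1}\cdots D_{A_{i-1}}F_{A_i)B}.
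\end{align}
For each massless field take $D_{(A_1}\cdots D_{A_i)}\varphi$ with $0\leq i\leq r$. For each massive field take only $D_{(I_1}\cdots D_{I_r)}\varphi$, whose $M$ components contain the lower derivatives. Together these variables lie in the tensor-spinor representation
\begin{align}
\mathcal J_r=\bigoplus_{i=1}^r\mathsf H_i\otimes\left(\sE\oplus\Lambda^2\sV^*\oplus\mathbb C\right)\;\oplus\bigoplus_{m=0}\bigoplus_{i=0}^r\Sym^i\sV^*\otimes\sR_\varphi\;\oplus\bigoplus_{m\neq0}\Sym^r\sE\otimes\sR_\varphi ,
\end{align}
where the sums labeled by $m$ run over the massless and the massive fields.

\begin{lemma}\label{lem:jets}
Evaluation on these variables is a bijection from the $H$-invariant polynomials on $\mathcal J_r$ of zero mass and charge to the invariant Lagrangians of order $r$.
\end{lemma}

\begin{proof}
We adapt the normal coordinate argument of \cite{ABP}. Fix a point and a frame there. Use the exponential map of the connection as coordinates, parallel transport the frame along the radial geodesics, and put both $U(1)$ potentials in radial gauge. This can be done without changing the frame or the phases at the origin, and gives
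\begin{align}
x^\mu e^A_\mu=x^\mu\delta^A{}_\mu,&&x^\mu a_\mu=x^\mu\omega_{\mu AB}=x^\mu A_\mu=0 .
\end{align}
At the origin, then, $e^A_\mu=\delta^A{}_\mu$ and the other one-forms vanish. For $i\geq1$, the $i$-th Taylor coefficient of each one-form $c_\mu$ obeys
\begin{align}\label{radial}
\partial_{A_1}\cdots\partial_{A_i}c_B+i\,\partial_B\partial_{(A_1}\cdots\partial_{A_{i-1}}c_{A_i)}=0,
\end{align}
which says that it lies in $\mathsf H_i$. Conversely, any Taylor polynomials obeying these conditions define a Bargmann geometry in this gauge near the origin. The Taylor coefficients of the matter fields are unrestricted.

At the origin, each variable in \eqref{variables} equals
\begin{align}
\partial_{A_1}\cdots\partial_{A_i}c_B-\partial_B\partial_{(A_1}\cdots\partial_{A_{i-1}}c_{A_i)}=\frac{i+1}{i}\,\partial_{A_1}\cdots\partial_{A_i}c_B
\end{align}
plus a polynomial in Taylor coefficients of order less than $i$. Similarly, a matter variable with $i$ covector indices is $\partial_{A_1}\cdots\partial_{A_i}\varphi$ plus a polynomial in coefficients of lower order. In the massive case its remaining $r-i$ indices equal $M$, and there is a nonzero prefactor $(im)^{r-i}$.

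The map from gauge fixed Taylor coefficients to $\mathcal J_r$ is thus triangular and has a polynomial inverse. It follows that an invariant Lagrangian equals a unique polynomial on $\mathcal J_r$. Constant transformations in $H\times U(1)_M\times U(1)_Q$ act linearly on $\mathcal J_r$, so this polynomial is invariant and neutral. The converse is immediate from covariance.
\end{proof}

Each irreducible summand of $\mathcal J_r$ under $SL(\sV)\times G$ is a direct summand of a tensor product of $\sV,\sV^*,\sE,\sS,\Sigma$ and $\sL$. Composing an invariant polynomial with the projections and polarizing gives an invariant tensor. Theorem \ref{thm:fft}(a) and (b) now give theorem \ref{thm:lag}(a).

For part (b), write a term as an invariant tensor $\mathcal C$ contracted with a product of variables, one of which is a massive variable $\Theta$. Insert the identity
\begin{align}
\Theta=(im)^{-s}\,n^{J_1}\cdots n^{J_s}D_{J_1}\cdots D_{J_s}\Theta .
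\end{align}
The term is now a contraction with $\mathcal C\otimes n^{\otimes s}$, which is standard for large $s$ by theorem \ref{thm:fft}(d).

\subsection{Counting Terms}

Fix a neutral multidegree in the summands of $\mathcal J_r$. The polynomials of that multidegree form a representation of $SL(\sV)\times G$, with some character $\Upsilon$. Decompose it as $\bigoplus_p\sV_p^*\otimes\sN_p$, so that its $H$-invariants are $\bigoplus_p\Hom_H(\sV_p,\sN_p)$. Theorem \ref{thm:dual} and orthogonality of characters give their number as the finite sum
\begin{align}\label{count}
\sum_{p}\sum_{\kappa\geq0}\int d\sigma\int d\gamma\;\Upsilon(\sigma,\gamma)\;\operatorname{ch}\sV_p(\sigma)\;\operatorname{ch}\sW_{(p,\kappa)}(\gamma^{-1}).
\end{align}
Here $\sigma$ and $\gamma$ run over maximal compact subgroups of $SL(\sV)$ and $G$, with normalized Haar measure. Finite generation is proved in appendix \ref{app:finite}, which completes part (c).

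\subsection{Action Principles}

For part (d), suppose the density $|e|\mathcal L$ changes by a total derivative under each infinitesimal symmetry. The symmetries act linearly on the matter fields, so the same is true of the part $|e|\mathcal L_N$ of degree $N$ in those fields. The corresponding action $S_N$ then has the same first variation at configurations related by a symmetry. Hence $\mathcal E_\varphi=|e|^{-1}\delta S_N/\delta\varphi$ transforms covariantly in the representation dual to $\varphi$. For $N\geq1$, Euler's identity and integration by parts give
\begin{align}
|e|\mathcal L_N=\frac{|e|}{N}\sum_\varphi\varphi\cdot\mathcal E_\varphi+\text{total derivative},
\end{align}
and $\sum_\varphi\varphi\cdot\mathcal E_\varphi$ is an invariant Lagrangian.

\section{An Application in $2+1$ Dimensions}\label{sec:apps}

We now find all terms bilinear in the extended torsion and the electromagnetic field, with no further derivatives. For $d=2$ both can be dualized,
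\begin{align}
\tilde T^{IA}=\tfrac12\epsilon^{ABC}T^I{}_{BC},&&\tilde F^A=\tfrac12\epsilon^{ABC}F_{BC}=(B,\;\epsilon^{ab}E_b).
\end{align}
The terms we want therefore correspond to $\Hom_H(\sV\otimes\sV,\sE)$, where $\sV\otimes\sV=\sV_{(0,2)}\oplus\sV_{(1,0)}$.

\subsection{Branching Rules}

The hidden group is $Spin(6)=SL(4)$, and $G=SL(2)\times SL(2)\times\mathbb C^*$. Labeling representations of $G$ by two spins and a charge,
\begin{align}
\sE=(\tfrac12,\tfrac12)_0,&&\sW=\sE\oplus(0,0)_2\oplus(0,0)_{-2},&&\Delta_\pm=(\tfrac12,0)_{\pm1}\oplus(0,\tfrac12)_{\mp1}.
\end{align}

Consider $p=(0,2)$ first. The representation $\sW_{(0,2,\kappa)}$ is $\Sym^2\Delta_-\otimes\Sym^\kappa\Delta_+$ with the trace $\Delta_-\otimes\Sym^{\kappa-1}\Delta_+$ removed. We have
\begin{align}
\Sym^\kappa\Delta_+=\bigoplus_{i=0}^\kappa\left(\tfrac i2,\tfrac{\kappa-i}2\right)_{2i-\kappa},&&
\Sym^q\Delta_-=\bigoplus_{l=0}^q\left(\tfrac l2,\tfrac{q-l}2\right)_{q-2l}.
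\end{align}
A product of two summands is neutral when $i-l=(\kappa-q)/2$, and then contains $\sE$ exactly when $|i-l|=1$. So $\sE$ occurs in $\Sym^q\Delta_-\otimes\Sym^\kappa\Delta_+$ only if $|\kappa-q|=2$, with multiplicity $\min(q,\kappa)+1$. After removing the trace, one invariant remains at $\kappa=0$ and one at $\kappa=4$.

For $p=(1,0)$, theorem \ref{thm:dual} restricts us to $\kappa\leq2$. At $\kappa=0$ the representation $\sW$ contains $\sE$ once. At $\kappa=1$ all charges are odd. At $\kappa=2$ the neutral part of $\sW\otimes\Sym^2\Delta_+$ has only integer spins, so it does not contain $\sE$.

There are thus exactly three terms,
\begin{align}
n_In_An_B\,\tilde T^{IA}\tilde F^B,&&\epsilon_{ABC}\Pi^A{}_I\,\tilde T^{IB}\tilde F^C,&&Q_{IAB}\,\tilde T^{IA}\tilde F^B .
\end{align}
The first two are standard. The third is the invariant $\mathcal I$ of \eqref{example}.

\subsection{Physical Interpretation}

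Consider backgrounds with $\df e^A=dx^A$, $\df\omega=0$ and no matter, but with $\df a$ and $\df A$ arbitrary. Then $\df T^I=n^Id\df a$, so the torsion and all its derivatives scale as $\tau^2$ under \eqref{torus}. A complete contraction is unchanged when $\tau$ acts on all of its factors, and standard tensors are polynomial in $\tau$. Letting $\tau\to0$ shows that every standard contraction containing the torsion vanishes. On these backgrounds, every standard action is independent of $\df a$.

In contrast, $\mathcal I=B\,\epsilon^{ij}\partial_ia_j$ on the same backgrounds. It contributes the mass current
\begin{align}
\rho^i=\epsilon^{ij}\partial_jB ,
\end{align}
a mass magnetization current induced by the magnetic field. Hence $\mathcal I$ is not equal to a standard Lagrangian plus a total derivative. The quantum Hall action of \cite{Geracie} obtains currents of this kind from the drift velocity, which requires $B\neq0$. The term $\mathcal I$ is polynomial, and is allowed in an expansion about zero field.

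\subsection{Summary}

The extended derivative and the standard tensors generate every polynomial invariant Lagrangian term that contains a massive field. Adding $Y$ generates all the rest, and $Q$ does the same for fields without spatial or spinor indices. The terms are counted by \eqref{count}, before any identification modulo total derivatives.

Three cases lie outside these results. We have not classified Chern-Simons terms built only from the background, or Lagrangians that are not polynomial in the field strengths and matter fields. Nor have we treated massless fields in representations other than tensor-spinors.

\appendix

\section{Orbits of Isotropic Subspaces}\label{app:orbits}

Here we prove lemma \ref{lem:orbit}. The orbit classification is a special case of \cite{HH}, and we rederive the part we need.

Let $\sK'\subset\sW$ be maximal isotropic, and put $q=\dim(\sK'\cap\sS)$. Since $\sK'=\sK'^\perp$, its projection to $\sS$ is the orthogonal complement of $\sK'\cap\sS$ in $\sS$. This has dimension $d-q$, so the kernel $\sK'\cap\sE$ of the projection has dimension $q+1$. In the same way, the projection of $\sK'$ to $\sE$ is the orthogonal complement of $\sK'\cap\sE$ in $\sE$. Thus $\sK'$ is equivalent to three pieces of data:
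\begin{enumerate}
\item an isotropic $(q+1)$-plane $\mathsf U\subset\sE$;
\item an isotropic $q$-plane $\mathsf U'\subset\sS$;
\item an isometry $\mathsf U^\perp/\mathsf U\to\mathsf U'^\perp/\mathsf U'$ of $(d-2q)$-dimensional spaces.
\end{enumerate}
The isotropic $t$-planes in $\mathbb C^N$ form a variety of dimension $t(N-t)-\frac12t(t+1)$. The subspaces $\sK'$ with a given $q$ therefore form a variety of dimension
\begin{align}
(q+1)(d+1-q)+q(d-q)-(q+1)^2+\tfrac12(d-2q)(d-2q-1)=\tfrac12d(d+1)-q(q+1).
\end{align}
Since $\dim\mathcal F=\frac12d(d+1)$, the locus $q\geq1$ has codimension at least two in $\mathcal F$.

For $q=0$ the data are a null line $\mathsf U$ and an isometry $\mathsf U^\perp/\mathsf U\to\sS$. The group $SO(\sE)$ is transitive on null lines, and $SO(\sS)$ has two orbits on the isometries, each of dimension $\frac12d(d-1)$. Every $G$-orbit with $q=0$ therefore has dimension $\frac12d(d+1)$. The irreducible variety $\mathcal F$ contains only one open orbit, so this orbit is its entire $q=0$ locus. It contains $\sK$, for which $\mathsf U=\mathbb Cn$.

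A pair in $SO(\sE)\times SO(\sS)$ fixes $\sK$ exactly when its first entry preserves $\mathbb Cn$ and induces its second entry on $n^\perp/n\cong\sS$. These pairs are products of rescalings \eqref{torus}, boosts and diagonal rotations. They thus form the image of $\mathbb T\ltimes H$. This group contains the kernel of $G\to SO(\sE)\times SO(\sS)$, because $(-1,1)\in\mathbb T$ and $(-1,-1)\in H$. It is therefore the full stabilizer in $G$.

\section{Finite Generation}\label{app:finite}

Let $\mathcal A$ be the span of the functions $\gamma\mapsto\zeta(\gamma z)$ on $Spin(\sW)$, where $\zeta\in\sW_{(p,\kappa)}^*$, $z\in\sV_{(p,\kappa)}$, and the labels range over all dominant weights. Under the right action of $SL(\sK)\cong SL(\sV)$ and the left action of $G$,
\begin{align}
\mathcal A=\bigoplus_{p}\bigoplus_{\kappa\geq0}\sV_p\otimes\sW_{(p,\kappa)}^* .
\end{align}
A tensor product of tops is fixed by the unipotent radical of $P$, and so is a sum of tops. Hence $\mathcal A$ is an algebra. The product of two of its summands contains the summand whose labels are the sums of theirs. So $\mathcal A$ is generated by the $d+1$ finite-dimensional summands that belong to the fundamental weights.

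Let $Z$ be the Zariski closure of the action of $U(1)_M\times U(1)_Q$ on $\mathcal J_r$. The group $SL(\sV)\times G\times Z$ is reductive, so by Hilbert's theorem
\begin{align}\label{fg}
\left(\mathbb C[\mathcal J_r]\otimes\mathcal A\right)^{SL(\sV)\times G\times Z}
\end{align}
is finitely generated. Write $\mathbb C[\mathcal J_r]^Z=\bigoplus_p\sV_p^*\otimes\sN_p$. The algebra \eqref{fg} is then $\bigoplus_{p,\kappa}\Hom_G(\sW_{(p,\kappa)},\sN_p)$.

Evaluation of $\mathcal A$ at $\gamma=1$ is an algebra homomorphism from \eqref{fg} to $\mathbb C[\mathcal J_r]$, and on each summand it is restriction to the top. By theorem \ref{thm:dual}, its image is exactly the algebra of neutral $H$-invariant polynomials. That algebra is therefore finitely generated, and by lemma \ref{lem:jets} so is the algebra of invariant Lagrangians of order $r$.

\end{document}
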